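# Property (τ) for the exponential measure by a change of variable

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Maurey's theorem that products of the symmetric exponential measure have property (τ). An explicit substitution turns this measure into the triangular density $1-|r|$, and the theorem becomes one application of the midpoint Prékopa–Leindler inequality, whose elementary proof is included. The cost obtained is larger than Maurey's, and its quadratic term is best possible.

**Introduction.** Let $\xi$ be the measure on $\mathbb R$ with density $\frac12e^{-|x|}$, and let $\xi_n$ be its $n$-fold product. Talagrand [11] discovered that $\xi_n$ concentrates at two levels: a set of measure $\frac12$, enlarged by a Euclidean ball of radius about $\sqrt t$ and an $\ell_1$ ball of radius about $t$, misses a mass at most of order $e^{-t}$, whatever the dimension. Maurey [9] derived this from a functional inequality, property (τ), which is Theorem 1 below.

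Maurey's proof starts on the half-line. It parametrizes two integrals monotonically, differentiates a specially chosen nonlinear combination of the parametrizations, and checks a differential inequality for the cost. A convolution lemma and a product lemma then lead to $\xi_n$. Later approaches go through transportation inequalities (Talagrand [12], Barthe and Kolesnikov [1]), or through a modified logarithmic Sobolev inequality (Bobkov and Ledoux [3]) and the Hamilton–Jacobi equation (Bobkov, Gentil and Ledoux [2]). Małogrosz [8] improved the constants within Maurey's scheme.

For the Gaussian measure there is a quicker way, also found in [9]: the density at a midpoint exceeds the geometric mean of its values at the endpoints, and the Prékopa–Leindler inequality converts this excess into property (τ). For the exponential density the excess vanishes on each half-line. We show that the Gaussian argument nevertheless works if midpoints are taken in the variable $r=\operatorname{sgn}(x)(1-e^{-|x|/2})$. What has to be checked then reduces to
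$$|a-b|\le 1-ab\qquad (0\le a,b\le1).$$
No monotone parametrization, differential inequality, convolution, entropy or duality is needed.

Gaining convexity by a change of coordinates is an existing idea. Klartag [5, Section 6] combines power substitutions on the orthant with the Brascamp–Lieb inequality. Kolesnikov and Milman [6] use product metrics, and recover the modified logarithmic Sobolev inequality for the one-sided exponential measure. The preprint [13] applies the Prékopa–Leindler inequality in square-root coordinates on the orthant. The $\log\cosh$ cost that we meet appears in the transportation inequality of [1]. The contribution here is the passage to the triangular density, which handles both signs at once and gives property (τ) directly.

Section I recalls the definition and proves two standard facts. Section II contains the theorem, the resulting deviation inequality, and the change of variable.

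## I. Property (τ)

All sets and functions are Borel. Given a continuous function $w\ge0$ on $\mathbb R^n$ with $w(0)=0$, and a bounded function $\varphi$, put
$$(\varphi\,\square\,w)(x)=\inf_y\{\varphi(y)+w(x-y)\}.$$
This function lies between $\inf\varphi$ and $\sup\varphi$. It is Borel, being an infimum of continuous functions. For a probability measure $\mu$, the couple $(\mu,w)$ has *property* (τ) if
$$\Big(\int e^{\varphi\,\square\,w}\,d\mu\Big)\Big(\int e^{-\varphi}\,d\mu\Big)\le1$$
for all bounded $\varphi$. The property persists when $w$ is decreased. For $\mu=\xi_n$ it also covers Lebesgue measurable $\varphi$, since such a function can be made Borel by raising it on a null set.

Our only tool is the following case of the inequality of Prékopa and Leindler [10], [7]. We recall the classical proof by level sets (see [4]), so that the whole argument is visible.

**Lemma 1.** *Let $f,g,h$ be bounded nonnegative functions on $(-1,1)^n$ such that $f(r)g(s)\le h\big(\frac{r+s}2\big)^2$ for all $r,s$. Then $\big(\int f\big)\big(\int g\big)\le\big(\int h\big)^2$.*

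Proof: Let $n=1$. We may assume that neither $f$ nor $g$ vanishes identically and, passing to $cf$ and $g/c$, that they have the same supremum $M$. For $0<t<M$, take nonempty compact sets $K\subset\{f>t\}$ and $L\subset\{g>t\}$. The translates $K+\min L$ and $\max K+L$ have just one common point, and both lie in $2\{h>t\}$. By inner regularity of Lebesgue measure,
$$|\{f>t\}|+|\{g>t\}|\le2\,|\{h>t\}|.$$
Integration over $t\in(0,M)$ gives $\int f+\int g\le2\int h$, and the arithmetic–geometric mean inequality concludes.

For $n>1$, integrate out the first $n-1$ variables. By induction, the three resulting functions of the last variable satisfy the hypothesis, and the case $n=1$ applies. ∎

The passage from functions to sets is as in [9].

**Lemma 2.** *Suppose that $(\mu,w)$ has property* (τ) *and that $\mu(A)>0$. Put $d_A^w(x)=\inf_{a\in A}w(x-a)$. Then $\int e^{d_A^w}\,d\mu\le\mu(A)^{-1}$.*

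Proof: Let $\varphi$ equal $0$ on $A$ and $k>0$ elsewhere. Then $\varphi\,\square\,w\ge\min(k,d_A^w)$ and $\int e^{-\varphi}d\mu\ge\mu(A)$. Apply (τ) and let $k\to\infty$. ∎

## II. The exponential measure

The cost produced by our substitution is
$$V(t)=2\log\cosh(t/4),\qquad V_n(x)=\sum_{i=1}^nV(x_i).$$

**Proposition.** *For every $n$, the couple $(\xi_n,V_n)$ has property* (τ).

Maurey's cost is $U_n(x)=\sum_iU(x_i)$, where
$$U(t)=\tfrac1{36}t^2\quad\text{if }|t|\le4,\qquad U(t)=\tfrac29(|t|-2)\quad\text{if }|t|>4.$$
On $[0,\infty)$ the function $V'(t)=\frac12\tanh(t/4)$ is concave and increasing, with $V'(0)=0$ and $V'(4)>\frac14>\frac29$. Hence $V'(t)\ge\min(t/18,\,2/9)=U'(t)$ there. Both costs are even and vanish at $0$, so $V\ge U$. The Proposition and Lemma 2 therefore give the main theorem of [9], with its original constants.

**Theorem 1 (Maurey).** *For every $n$, the couple $(\xi_n,U_n)$ has property* (τ). *In particular, whenever $\xi_n(A)>0$,*
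$$\int\exp\Big(\inf_{a\in A}U_n(x-a)\Big)\,d\xi_n(x)\le\xi_n(A)^{-1}.$$

Keeping the cost $V_n$, we get Talagrand's inequality with the constants $4$ and $2$. In the same normalization, [9] has $6$ and $9$, and [8] gives $4\sqrt2$ and $2$.

**Corollary 1.** *Let $B_1$ and $B_2$ be the open unit balls of $\ell_1^n$ and $\ell_2^n$. If $\xi_n(A)>0$ and $t>0$, then*
$$\xi_n\{x;\ x\notin A+4\sqrt t\,B_2+2t\,B_1\}\le\xi_n(A)^{-1}e^{-t}.$$

Proof: By the Proposition, Lemma 2 and Markov's inequality, it suffices to show that $V_n(x)<t$ implies $x\in4\sqrt t\,B_2+2t\,B_1$. With $v_i=V(x_i)$ we have
$$e^{|x_i|/4}=\cosh\frac{x_i}4+\sinh\frac{|x_i|}4=e^{v_i/2}\big(1+\sqrt{1-e^{-v_i}}\big)\le e^{v_i/2+\sqrt{v_i}}.$$
So $x_i=y_i+z_i$ with $|y_i|\le4\sqrt{v_i}$ and $|z_i|\le2v_i$. Since $\sum v_i<t$, we get $\|y\|_2<4\sqrt t$ and $\|z\|_1<2t$. ∎

**Proof of the Proposition.** Let $p(r)=1-|r|$ be the triangular probability density on $(-1,1)$. Let $T:(-1,1)\to\mathbb R$ be the increasing bijection $Tr=-2\operatorname{sgn}(r)\log(1-|r|)$. For $x=Tr$ we have
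$$e^{-|x|/2}=p(r),\qquad dx=\frac{2\,dr}{p(r)},\qquad\text{hence}\qquad\tfrac12e^{-|x|}\,dx=p(r)\,dr.\tag{1}$$
Our claim is that, for all $r,s\in(-1,1)$,
$$\sqrt{p(r)p(s)}\,\cosh\frac{Tr-Ts}4\le p\Big(\frac{r+s}2\Big).\tag{2}$$

Grant this, and let $T$ act on $(-1,1)^n$ coordinatewise. Given a bounded $\varphi$ on $\mathbb R^n$, set $\psi=\varphi\,\square\,V_n$ and
$$h(r)=\prod_{i=1}^np(r_i),\qquad f(r)=e^{\psi(Tr)}h(r),\qquad g(s)=e^{-\varphi(Ts)}h(s).$$
The definition of $\psi$, followed by the square of (2) in each coordinate, gives
$$f(r)g(s)\le e^{V_n(Tr-Ts)}h(r)h(s)\le h\Big(\frac{r+s}2\Big)^2.$$
By (1) and Lemma 1,
$$\Big(\int e^{\psi}d\xi_n\Big)\Big(\int e^{-\varphi}d\xi_n\Big)=\Big(\int f\Big)\Big(\int g\Big)\le\Big(\int h\Big)^2=1,$$
which is property (τ).

Proof of the claim: Write $x=Tr$, $y=Ts$, $a=p(r)=e^{-|x|/2}$ and $b=p(s)=e^{-|y|/2}$.

If $rs\ge0$, then $|x-y|=\big||x|-|y|\big|$, and both sides of (2) equal $\frac12(a+b)$.

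If $rs<0$, then $|x-y|=|x|+|y|$ and $|r+s|=|a-b|$. The left side of (2) is $\frac12(1+ab)$ and the right side is $1-\frac12|a-b|$. As $a,b\in(0,1]$, we have $|a-b|\le1-\min(a,b)\le1-ab$, and (2) follows. ∎

The remarks below play no part in the proof.

**Remark 1.** The substitution explains the computation in [9]. On the half-line, Maurey uses the auxiliary point $z=\frac12(x+y)-W(x-y)$, and he needs $(1-4W'^2)e^W\ge1$ for his cost $W$. For $W=V$ this condition is an equality, and $e^{-z/2}=\frac12(e^{-x/2}+e^{-y/2})$, so that $z$ is the ordinary midpoint in the variable $r$. Reaching the whole line by convolution would reduce the cost to $2V(t/2)$. The second case of the claim shows that this loss is unnecessary.

**Remark 2.** Near $0$ we have $V(t)\sim t^2/16$, against $t^2/36$ in [9] and $t^2/32$ in [8]. No convex cost has a larger coefficient. Indeed, suppose that $(\xi,w)$ has property (τ), with $w$ convex and $w(t)\ge ct^2$ near $0$, where $c>0$. Corollary 3 of [9], rescaled, gives $\operatorname{Var}_\xi(\varphi)\le\frac1{4c}\int\varphi'^2d\xi$ for Lipschitz $\varphi$. By truncation this extends to $\varphi(x)=e^{\lambda x}$ with $0<\lambda<\frac12$, for which it reads
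$$\frac1{1-4\lambda^2}-\frac1{(1-\lambda^2)^2}\le\frac1{4c}\cdot\frac{\lambda^2}{1-4\lambda^2}.$$
Multiplying by $1-4\lambda^2$ and letting $\lambda\to\frac12$ yields $c\le\frac1{16}$.

**Remark 3.** For $m>0$, the map $\frac{m+1}2T$ sends the probability density $\frac{m+1}2p^m$ to $\xi$. If (2) is raised to the power $2m$ instead of being squared, the same proof gives property (τ) for $\xi_n$ with the cost
$$\sum_{i=1}^n2m\log\cosh\frac{x_i}{2m+2}.$$
This is the family of costs in the transportation inequality of [1]. The slope at infinity is $m/(m+1)$, which can be taken arbitrarily close to $1$.

## References

[1] F. Barthe, A. Kolesnikov, Mass transport and variants of the logarithmic Sobolev inequality, J. Geom. Anal. 18 (2008) 921–979.

[2] S. Bobkov, I. Gentil, M. Ledoux, Hypercontractivity of Hamilton–Jacobi equations, J. Math. Pures Appl. 80 (2001) 669–696.

[3] S. Bobkov, M. Ledoux, Poincaré's inequalities and Talagrand's concentration phenomenon for the exponential distribution, Probab. Theory Related Fields 107 (1997) 383–400.

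[4] H. Brascamp, E. Lieb, On extensions of the Brunn–Minkowski and Prékopa–Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation, J. Funct. Anal. 22 (1976) 366–389.

[5] B. Klartag, Poincaré inequalities and moment maps, Ann. Fac. Sci. Toulouse Math. 22 (2013) 1–41; arXiv:1104.2791.

[6] A. Kolesnikov, E. Milman, Riemannian metrics on convex sets with applications to Poincaré and log-Sobolev inequalities, arXiv:1510.02971.

[7] L. Leindler, On a certain converse of Hölder's inequality II, Acta Sci. Math. 33 (1972) 217–223.

[8] M. Małogrosz, On the infimum convolution inequalities with improved constants, arXiv:1801.07952.

[9] B. Maurey, Some deviation inequalities, Geom. Funct. Anal. 1 (1991) 188–197; arXiv:math/9201216.

[10] A. Prékopa, On logarithmic concave measures and functions, Acta Sci. Math. 34 (1973) 335–343.

[11] M. Talagrand, A new isoperimetric inequality and the concentration of measure phenomenon, Springer Lecture Notes in Math. 1469 (1991) 94–124.

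[12] M. Talagrand, Transportation cost for Gaussian and other product measures, Geom. Funct. Anal. 6 (1996) 587–600.

[13] Suprema of unconditional log-concave processes and the entropy of exponential tilts, preprint, arXiv:2612.33733 (2026).
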